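# Global uniqueness for the diffusive gyrokinetic model, and well-posedness without collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a two-dimensional quasineutral gyrokinetic equation with Fokker–Planck collisions, Hauray and Nouri proved global existence of weak solutions for weighted $L^2$ data. They proved uniqueness for a short time, for data with one more derivative. We prove uniqueness and stability for all time and all weighted $L^2$ data, and show that every weak solution is smooth for positive times. We also prove that the collisionless equation is locally well posed in Sobolev spaces, and we justify the vanishing collision limit.

## 1. Introduction

### The model

Let $x\in\mathbb T^2=\mathbb R^2/2\pi\mathbb Z^2$, with normalized measure, and let $v\in\mathbb R^2$. The gyroaverage is
$$J_u\psi(x)=\frac1{2\pi}\int_0^{2\pi}\psi(x+ue^{i\varphi})\,d\varphi .$$
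For $\nu,\beta\ge0$ put $\mathcal L=\nu\Delta_v+\beta\operatorname{div}_v(v\,\cdot)$. We study
$$
\begin{gathered}
\partial_tf+\operatorname{div}_x(b_\Phi f)=\nu\Delta_xf+\mathcal Lf,\qquad f(0)=f_0,\\
b_\Phi=J_{|v|}\nabla_x^\perp\Phi,\qquad \Phi=\Phi[f]:=\int_{\mathbb R^2}AJ_{|v|}f(\cdot,v)\,dv .
\end{gathered}\tag{1}
$$
Here $A$ is any Fourier multiplier on $\mathbb T^2$ whose symbol is real, even and bounded, and vanishes at $k=0$.

The model of Hauray and Nouri [HN] is the case where $f$ depends on $v$ only through the Larmor radius $u=|v|$, and $A$ solves the electroneutrality equation $\Phi-\Phi*H_{T_i}=T_i(\rho-1)$ at ion temperature $T_i$. Its symbol $T_i/(1-\hat H_{T_i}(k))$, $k\neq0$, is bounded [HN, §3.2]. We do not need radial symmetry.

We write $|f|_p$ and $|f|_{H^s}$ for norms in $x$ alone, so these are functions of $v$. Fix $\kappa>1/2$, let $\langle v\rangle=(1+|v|^2)^{1/2}$, and set
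$$
\|f\|_{X^s}^2=\int|f|_{H^s}^2\langle v\rangle^{2\kappa}dv,\qquad
\|f\|_{X_p}^2=\int|f|_p^2\langle v\rangle^{2\kappa}dv,\qquad
\|f\|_{Z^s}=\int|f|_{H^s}\frac{dv}{|v|^{1/2}}.
$$
Put $X=X^0$. For $\kappa=1$ this is the norm of the space $L^2_m$ of [HN]. The weight
$$\omega(v)=|v|^{-1}\langle v\rangle^{-2\kappa}$$
is integrable, so $X^s\subset Z^s$. The subscript "loc" always means local in $v$ only.

A **weak solution** on $[0,T]$ is a distributional solution of the Cauchy problem in the class
$$\mathcal E_T=\{f\in L^\infty(0,T;X):\ \nabla_{x,v}f\in L^2_{\rm loc}\}.$$
This includes the solutions of [HN]. No condition at $u=0$ is involved, since $\{v=0\}$ has zero $H^1$ capacity. We always use the representative that is weakly continuous in time.

### Previous results

For $\nu>0$, $\kappa=1$ and radial data, [HN, Theorems 1 and 2] give the following.

* Every $f_0\in X$ has at least one global weak solution.
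* If $f_0\in X^1$, the solution is unique on a short interval $[0,\tau^*]$. It is stable there along sequences of data that converge in $X$ and are bounded in $X_4$.

Their lower bound for $\tau^*$ tends to zero with $\nu$, and they do not exclude blow-up of $\|\nabla_xf\|_X$. To my knowledge these are still the best results for (1).

The collisionless model was derived in [GHN], and its well-posedness is described as unknown in [HN]. I know of no later result on it. Well-posedness is known for different collisionless systems: a gyro-water-bag reduction [B], and a model in which the Poisson equation replaces electroneutrality [GH].

### New results

**Theorem 1.** *Let $\nu>0$, $\beta\ge0$, $\kappa>1/2$ and $f_0\in X$. Let $T<\infty$ be arbitrary.*

**(i) Uniqueness.** *Problem (1) has exactly one weak solution on $[0,T]$. It satisfies $f\in C([0,T];X)$ and $\nabla_{x,v}f\in L^2(0,T;X)$. It is also the only distributional solution in $C([0,T];X)$.*

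**(ii) Stability.** *The map $f_0\mapsto f$ is continuous from $X$ to $C([0,T];X)$. There is a constant $K$, locally uniform in $f_0\in X$, such that the solution $\tilde f$ with any other datum $\tilde f_0\in X$ satisfies*
$$\sup_{t\le T}\|\tilde f-f\|_{Z^0}+\|\nabla_x(\tilde f-f)\|_{L^2(0,T;Z^0)}\le K\|\tilde f_0-f_0\|_X. \tag{2}$$
*If $f_0\in X_4$, in particular if $f_0\in X^1$, then also*
$$\sup_{t\le T}\|\tilde f-f\|_X\le K'\|\tilde f_0-f_0\|_X,$$
*where $K'$ depends on the data only through $\|f_0\|_{X_4}$.*

**(iii) Regularity.** *If $f_0\in X^s$ with $s\in\mathbb N$, then $f\in L^\infty(0,T;X^s)\cap L^2(0,T;X^{s+1})$. For any $f_0\in X$, the same holds on $(t_0,T)$ for all $s$ and all $t_0>0$, and $f(t)\in C^\infty(\mathbb T^2\times\mathbb R^2)$ for $t>0$.*

**(iv) Relaxation.** *Let $P_t=e^{t\mathcal L}$ and $\bar f_0=\int f_0\,dx$. Then*
$$|f(t)-P_t\bar f_0|_2\le e^{-\nu t}P_t|f_0-\bar f_0|_2 .$$
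*In particular, if $\beta>0$ and $f_0\in L^1_vL^2_x$, then $f(t)$ converges in $L^1_vL^2_x$ to the multiple of $e^{-\beta|v|^2/2\nu}$ with the same mass.*

The range of $\kappa$ is optimal for the model of [HN]. For $\kappa\le1/2$, the Bessel asymptotics in Section 2 show that the Fourier coefficients of $\Phi[f]$ are unbounded functionals on $X$.

For the second theorem, fix $s>5/2$ and put
$$\|f\|_Y=\|f\|_{Z^s}+\int|\nabla_xf|_\infty\frac{dv}{|v|}.$$
This norm involves no derivatives in $v$, and $f$ need not vanish near $v=0$.

**Theorem 2.** *There is $c=c(s,A)\in(0,1]$ such that, for $f_0\in Y$ and $T_*=c/(1+\|f_0\|_Y)$, the following hold.*

**(i)** *For all $\nu,\beta\in[0,1]$, including $\nu=\beta=0$, problem (1) has a unique distributional solution $f^{\nu,\beta}$ on $[0,T_*]$ that is bounded in $Y$. It lies in $C([0,T_*];Z^{s'})$ for all $s'<s$. For data in a bounded subset of $Y$, it depends Lipschitz continuously on the datum in the $Z^0$ norm, uniformly in $\nu,\beta$.*

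**(ii)** *As $(\nu,\beta)\to0$, $f^{\nu,\beta}\to f^{0,0}$ in $C([0,T_*];Z^{s'})$ for all $s'<s$. If $s>7/2$ and $f_0$ is also $C^2$ with compact support, the error in $Z^0$ is $O(\nu+\beta)$.*

We make no claim about global existence when $\nu=0$, or about the three-dimensional model.

### Method

The drift $b_{\Phi[f]}$ is only as regular in $x$ as $f$, and even this bound degenerates like $|v|^{-1/2}$. We compensate by measuring the difference $g$ of two solutions by $\iint g^2/h$. Here $h(t,v)$ solves $\partial_th=\mathcal Lh$, and its initial value is built from the two data. The weight $1/h$ cancels the size of the solution at each $v$, and a dispersive estimate in the Larmor radius controls what remains.

Several ingredients are classical. The functional is a general relative entropy in the sense of Michel, Mischler and Perthame [MMP]. The link between suprema of circular means and wave estimates appears in Kolasa and Wolff [KW]. Splitting a function into a small part and a regular part is standard for Navier–Stokes; Section 6 follows the pattern of Monniaux [M] and Lions and Masmoudi [LM].

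In Sections 2–6, constants $C$ may depend on $T,\nu,\beta,\kappa,A$ and on Sobolev indices.

## 2. Gyroaverages and weights

The symbol of $J_u$ is $\mathsf J(u|k|)$, where $\mathsf J$ is the Bessel function of order zero. We use the classical facts [W]
$$|\mathsf J|\le1,\qquad|\mathsf J(z)|+|\mathsf J'(z)|\le Cz^{-1/2},\qquad \mathsf J(z)=\sqrt{\tfrac2{\pi z}}\cos(z-\tfrac\pi4)+O(z^{-3/2}).$$
All potentials have mean zero. As in [HN], Plancherel's theorem gives
$$\|\Phi[f]\|_{H^{s+1/2}}\le C\|f\|_{Z^s}\le C\|f\|_{X^s},\qquad\|\Phi[f]\|_{H^{3/2}}\le C\|\nabla_xf\|_{Z^0},\tag{3}$$
$$|b_\Phi|_{H^s}\le C\min\big\{\|\Phi\|_{H^{s+1}},\ |v|^{-1/2}\|\Phi\|_{H^{s+1/2}}\big\}.\tag{4}$$
In particular $b_{\Phi[f]}\in L^\infty_tL^2_{\rm loc}$ when $f\in L^\infty_tX$, so (1) makes sense for such $f$.

For $\lambda\in\{1,2,4,\dots\}$, let $\psi_\lambda$ be the part of the Fourier series of $\psi$ with $\lambda\le|k|<2\lambda$.

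**Lemma 3.** *For $\psi$ of mean zero,*
$$\int\|J_{|v|}\psi\|_{L^\infty}^2\,\omega\,dv\le C\|\psi\|_{H^{1/2}}^2.\tag{5}$$
*For $0<\theta_0\le1$ and $F=F(x,v)$,*
$$\sum_\lambda\lambda^{-1}\sup_{\theta_0\le\theta\le1}\Big\|\int J_{\theta|v|}F_\lambda\,dv\Big\|_{L^2}^2\le C_{\theta_0}\int|F|_1^2\,\frac{dv}\omega.\tag{6}$$

*Proof.* Strichartz's inequality [S] bounds the $L^6(\mathbb R^{1+2})$ norm of a free wave by the $\dot H^{1/2}\times\dot H^{-1/2}$ norm of its data. Cutting off periodic data and using finite propagation speed gives
$$\|e^{\pm iu|D|}\psi_\lambda\|_{L^6(I\times\mathbb T^2)}\le C\lambda^{1/2}\|\psi_\lambda\|_{L^2}$$
for $I=[0,1]$. By unitarity, this holds for every interval $I$ of length at most one. We also use Bernstein's inequality $\|\psi_\lambda\|_{L^\infty}\le C\lambda^{2/p}\|\psi_\lambda\|_{L^p}$.

Partition $(0,\infty)$ into $I_j=[2^{j-1},2^j)$ for $j\le0$ and $I_j=[j,j+1)$ for $j\ge1$. Let $r_j$ be the left endpoint, so that $|I_j|=\min(r_j,1)$. For $\theta\in[\theta_0,1]$ put
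$$N_{j\lambda}=\|J_{\theta u}\psi_\lambda\|_{L^2_u(I_j;L^\infty_x)}.$$

If $\lambda r_j<1$, Bernstein's inequality gives $N_{j\lambda}\le Cr_j^{1/2}\lambda\|\psi_\lambda\|_{L^2}$.

If $\lambda r_j\ge1$, insert the asymptotic expansion of $\mathsf J$. For the two oscillating terms, use Hölder in $u$, Bernstein with $p=6$, and Strichartz. For the remainder, use Bernstein with $p=2$. This gives
$$N_{j\lambda}\le C\Big[(\lambda r_j)^{-1/2}|I_j|^{1/3}\lambda^{5/6}+(\lambda r_j)^{-3/2}|I_j|^{1/2}\lambda\Big]\|\psi_\lambda\|_{L^2}.$$

On radial functions $\omega\,dv=2\pi\langle u\rangle^{-2\kappa}du$. Hence in all cases
$$\Big(\int_{|v|\in I_j}\|J_{\theta|v|}\psi_\lambda\|_{L^\infty}^2\,\omega\,dv\Big)^{1/2}\le Cm_{j\lambda}\,\lambda^{1/2}\|\psi_\lambda\|_{L^2},\tag{7}$$
where
$$m_{j\lambda}=\begin{cases}\min\{(\lambda r_j)^{1/2},(\lambda r_j)^{-1/6}\},&j\le0,\\ j^{-\kappa}\lambda^{-1/6},&j\ge1.\end{cases}$$
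The matrix $(m_{j\lambda})$ is bounded on $\ell^2$: the first block has bounded row and column sums, and the second is Hilbert–Schmidt. Summing (7) over $\lambda$ and taking the $\ell^2$ norm in $j$ proves (5).

For (6), put $e_j^2=\int_{|v|\in I_j}|F|_1^2\,\omega^{-1}dv$. Pairing with $\psi_\lambda$ and using (7) gives, uniformly in $\theta$,
$$\lambda^{-1/2}\Big\|\int J_{\theta|v|}F_\lambda\,dv\Big\|_{L^2}\le C\sum_jm_{j\lambda}e_j .$$
Now take the $\ell^2$ norm in $\lambda$. ∎

The formal adjoint of $\mathcal L$ is $\mathcal L^*=\nu\Delta_v-\beta v\cdot\nabla_v$. Let $N$ be a standard Gaussian vector in $\mathbb R^2$, and let $\sigma_t^2=2\nu\int_0^te^{2\beta r}dr$. Then
$$P_th(v)=e^{2\beta t}\,\mathbb E\,h(e^{\beta t}v+\sigma_tN),\qquad P_t^*h(v)=\mathbb E\,h\big(e^{-\beta t}(v+\sigma_tN)\big).$$

**Lemma 4.** *Let $w=|v|^{-a}\langle v\rangle^{d}$ with $0\le a<2$ and $d\in\mathbb R$. Then $P_tw+P_t^*w\le Cw$, uniformly for $t,\nu,\beta$ in bounded subsets of $[0,\infty)$.*

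*Proof.* The dilations change $w$ by bounded factors, so it suffices to bound $\mathbb E\,w(v+\sigma N)$ for bounded $\sigma$. We have
$$\langle v+\sigma z\rangle^d\le C\langle v\rangle^d\langle z\rangle^{|d|},\qquad \langle z\rangle^{|d|}e^{-|z|^2/2}\le Ce^{-|z|^2/4}.$$
Finally, $\int|v+\sigma z|^{-a}e^{-|z|^2/4}dz$ is bounded by a constant times the Hardy–Littlewood maximal function of $|\cdot|^{-a}$. By homogeneity and local integrability, that maximal function is $C_a|v|^{-a}$. ∎

It follows that $P_t$ is bounded on $L^1(w\,dv)$. It is also bounded on $L^2(w\,dv)$, since $(P_th)^2\le e^{2\beta t}P_t(h^2)$. By density it is strongly continuous on both spaces.

## 3. The linear equation

Consider
$$\partial_tg+\operatorname{div}_x(bg)=\nu\Delta_xg+\mathcal Lg+\operatorname{div}_xF,\qquad\operatorname{div}_xb=0.\tag{8}$$
Throughout, $\chi_R(v)=\chi(v/R)$, where $\chi\in C_c^\infty$, $0\le\chi\le1$, and $\chi=1$ on the unit ball. For $R\ge1$ we have $|\mathcal L^*\chi_R|\le C\mathbf 1_{|v|\ge R}$.

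Call $b$ *regular* if it and all its $(x,v)$-derivatives are bounded and continuous. For regular $b$ and $F=0$, let $U_b(t,r)$ be the solution operator. It preserves smooth rapidly decreasing functions.

**Lemma 5.** *Let $\nu,\beta\ge0$ and let $b$ be regular. For $1\le p\le\infty$,*
$$|U_b(t,r)\phi|_p\le P_{t-r}|\phi|_p.\tag{9}$$
*If $\int\phi\,dx=0$ for a.e. $v$ and $p=2$, the right side may be multiplied by $e^{-\nu(t-r)}$.*

*Proof.* Take $r=0$. The Feynman–Kac formula reads $U_b(t,0)\phi(x,v)=e^{2\beta t}\mathbb E\,\phi(\Xi_t,V_t)$. Here $(\Xi_0,V_0)=(x,v)$ and
$$dV_\tau=\beta V_\tau\,d\tau+\sqrt{2\nu}\,dW_\tau,\qquad d\Xi_\tau=-b(t-\tau,\Xi_\tau,V_\tau)\,d\tau+\sqrt{2\nu}\,dW'_\tau,$$
with independent Brownian motions $W,W'$. The path $V$ does not depend on $x$. Conditionally on $W$, the expectation of $\phi(\Xi_t,V_t)$ is $\vartheta(t,x)$, where
$$\partial_\tau\vartheta+b(\tau,x,V_{t-\tau})\cdot\nabla_x\vartheta=\nu\Delta_x\vartheta,\qquad\vartheta(0)=\phi(\cdot,V_t).$$
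This equation on $\mathbb T^2$ has a divergence-free drift, so it does not increase $L^p$ norms. By Poincaré's inequality, it contracts the $L^2$ norm of mean-zero functions by $e^{-\nu t}$. Average over $W$ and apply Minkowski's inequality. ∎

The next two lemmas are standard renormalization arguments; compare [DL, LBL].

**Lemma 6.** *Let $\nu>0$ and $b\in L^2_{\rm loc}$.*

**(a)** *Let $g\in\mathcal E_T$ solve (8) with $F\in L^2_{\rm loc}$. For smooth $\phi(t,v)$ with compact support in $v$, the following holds in integrated form between any two times in $[0,T]$:*
$$\frac d{dt}\iint g^2\phi=\iint\Big[g^2(\partial_t\phi+\mathcal L^*\phi+2\beta\phi)-2\nu|\nabla_{x,v}g|^2\phi-2\phi\,F\cdot\nabla_xg\Big].\tag{10}$$

**(b)** *If moreover $F\in L^2_tX$, then $g\in C_tX$, $\nabla_{x,v}g\in L^2_tX$, and*
$$\frac d{dt}\|g\|_X^2+2\nu\|\nabla_{x,v}g\|_X^2\le C\|g\|_X^2-2(F,\nabla_xg)_X,\tag{11}$$
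*with $C$ independent of $b$.*

**(c)** *For $F=0$ and $g_0\in X$, there is exactly one solution $U_bg_0\in\mathcal E_T$. It satisfies both bounds of Lemma 5 with $r=0$, for every $t$.*

*Proof.* (a) Let $\eta$ be smooth and convex, with $\eta'$ bounded, $\eta''\le2$, and $\eta(z)=z^2$ for $|z|\le n$. Mollify (8) in $(x,v)$, multiply by $\eta'(g^\epsilon)\phi$, and integrate.

Since $\operatorname{div}_x(bg)=b\cdot\nabla_xg\in L^1_{\rm loc}$ and $\eta'$ is bounded, the drift term tends to the integral of $\phi\,b\cdot\nabla_x\eta(g)$. This integral vanishes: for a.e. $(t,v)$, the field $b$ is divergence free in $L^2_x$, and $\eta(g)\in H^1_x$. The other terms converge because $g^\epsilon\to g$ in $L^2_tH^1_{\rm loc}$, and in $L^2_{\rm loc}$ at each time. Then let $n\to\infty$, using dominated convergence.

(b) Take $\phi=\langle v\rangle^{2\kappa}\chi_R$, so that $|\mathcal L^*\phi|\le C\langle v\rangle^{2\kappa}$. Young's inequality and Fatou's lemma give $\nabla_{x,v}g\in L^2_tX$. We can then let $R\to\infty$ in (10). This gives (11) and the continuity of $\|g(t)\|_X$, hence strong continuity.

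(c) Uniqueness follows from (11). For existence, take regular divergence-free $b_n\to b$ in $L^2_{\rm loc}$. By (11), a subsequence of $U_{b_n}g_0$ converges weakly to a solution in $\mathcal E_T$. By the equation, it converges weakly in $X$ at each time. Sets of the form $\{\phi:|\phi|_p\le G\text{ a.e.}\}$ are convex and closed in $X$, so the bounds pass to the limit. ∎

**Lemma 7.** *Let $\nu,\beta\ge0$. Let $g\in L^\infty_tZ^0$ solve (8) in distributions, with $F=0$ and $g(0)=0$. Suppose that either $b\in L^\infty_tW^{1,\infty}_{x,v}$, or $b\in L^2_tH^1_{\rm loc}$ and $g\in L^\infty_tL^2_{\rm loc}$. Then $g=0$.*

*Proof.* The commutator lemma [DL, Lemma II.1] states that
$$(B\cdot\nabla g)^\epsilon-B\cdot\nabla g^\epsilon\to0\quad\text{in }L^1_{\rm loc}$$
whenever $B\in L^1_tW^{1,p'}_{\rm loc}$ and $g\in L^\infty_tL^p_{\rm loc}$. Apply it to $B=(b,-\beta v)$ with $p=1$ or $p=2$. Together with Kato's inequality, it gives
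$$\partial_t|g|+\operatorname{div}_x(b|g|)\le\nu\Delta_x|g|+\mathcal L|g|,$$
with zero initial value. Test against $\langle v\rangle^{-1/2}\chi_R$ and let $R\to\infty$. Gronwall's lemma gives $\iint|g|\langle v\rangle^{-1/2}=0$. ∎

## 4. Uniqueness and stability of weak solutions

Let $f,\tilde f$ be any two weak solutions, with drifts $b,\tilde b$. By Lemma 6, $f=U_bf_0$ and $\tilde f=U_{\tilde b}\tilde f_0$, and both lie in $C_tX\cap L^2_tX^1$. Put
$$g=\tilde f-f,\qquad\Psi=\Phi[g]\in L^2_tH^{3/2}.$$
Then $g$ solves (8) with drift $\tilde b$ and flux $F=-f\,b_\Psi$.

**Step 1: the weight.** Let $\varepsilon>0$, to be fixed in Step 4, and let $\delta>\|g_0\|_X$. Since $X_\infty$ is dense in $X$, for some $M\geq 1$ we can write
$$f_0=f_0^{(1)}+f_0^{(2)},\qquad\|f_0^{(1)}\|_X\le\varepsilon,\qquad\|f_0^{(2)}\|_{X_\infty}\le M.\tag{12}$$
Then $f=f^{(1)}+f^{(2)}$, where $f^{(i)}=U_bf_0^{(i)}$. Define
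$$h_0=\frac1\omega\left(\frac{|f_0^{(1)}|_2^2}{\varepsilon^2}+\frac{|f_0^{(2)}|_\infty^2}{M^2}+\frac{|g_0|_2^2}{\delta^2}\right)+e^{-|v|^2},\qquad h(t)=P_th_0.$$
In this section $C$ is independent of $\varepsilon$, $M$, $\delta$ and the solutions.

By construction $\int h_0|v|^{-1}dv\le C$. Lemma 4 with $w=|v|^{-1}$ therefore gives
$$\int h(t)\,\frac{dv}{|v|}\le C.\tag{13}$$
The function $h$ is smooth and positive for $t>0$, and $h(t)\to h_0$ in $L^1_{\rm loc}$ as $t\to0$.

For any $G\ge0$, the Cauchy–Schwarz inequality and Lemma 4 give
$$(P_tG)^2\le P_t\omega\cdot P_t(G^2/\omega)\le C\omega\,P_t(G^2/\omega).$$
Combining this with (9), we obtain the pointwise bounds
$$|f^{(1)}(t)|_2^2\le C\varepsilon^2\,\omega\,h(t),\qquad|f^{(2)}(t)|_\infty^2\le CM^2\,\omega\,h(t).\tag{14}$$
Applying (9) to $f$ and $\tilde f$ separately also gives
$$|g(t)|_2\le P_t\big(2|f_0|_2+|g_0|_2\big),\qquad\text{hence}\qquad\frac{|g(t)|_2^2}{h(t)}\le C(\varepsilon^2+M^2+\delta^2)\,\omega.\tag{15}$$

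Set
$$E(t)=\int\frac{|g|_2^2}h\,dv,\qquad D(t)=\int\frac{|\nabla_xg|_2^2}h\,dv.$$
By (15), $E$ is bounded. By (15) and dominated convergence, $E(t)\to E(0)\le\delta^2\|\omega\|_{L^1}$ as $t\to0$. By (3), (13) and Cauchy–Schwarz,
$$\|\Psi\|_{H^{1/2}}^2\le C\|g\|_{Z^0}^2\le CE,\qquad\|\Psi\|_{H^{3/2}}^2\le C\|\nabla_xg\|_{Z^0}^2\le CD.\tag{16}$$

**Step 2: the flux.** We have $|F|_2\le|f^{(1)}|_2|b_\Psi|_\infty+|f^{(2)}|_\infty|b_\Psi|_2$. Using (14), and then (5) and (4),
$$
\begin{aligned}
\int\frac{|F|_2^2}h\,dv&\le C\varepsilon^2\int|b_\Psi|_\infty^2\,\omega\,dv+CM^2\int|b_\Psi|_2^2\,\omega\,dv\\
&\le C\varepsilon^2\|\Psi\|_{H^{3/2}}^2+CM^2\|\Psi\|_{H^1}^2.
\end{aligned}\tag{17}
$$
The right side is integrable on $(0,T)$. In particular, $F\in L^2_{\rm loc}$ on $[t_0,T]$ for each $t_0>0$.

**Step 3: the weighted energy inequality.** Since $\partial_th=\mathcal Lh$, every smooth $g$ satisfies
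$$\frac{2g\,\mathcal Lg}h-\frac{g^2\,\partial_th}{h^2}=\mathcal L\Big(\frac{g^2}h\Big)-2\nu h\Big|\nabla_v\frac gh\Big|^2.$$
Multiply by $\chi_R$ and integrate. With $\phi=\chi_R/h$, we obtain at each fixed $t>0$
$$\iint\Big[g^2(\partial_t\phi+\mathcal L^*\phi+2\beta\phi)-2\nu|\nabla_vg|^2\phi\Big]\le\iint\frac{g^2}h\,\mathcal L^*\chi_R.$$
By density this holds for all $g\in H^1_{\rm loc}$. For our $g$, the right side tends to zero as $R\to\infty$, uniformly in $t$, by (15).

Now use (10) on $[t_0,t]$ with this $\phi$, together with $2|F||\nabla_xg|\le\nu|\nabla_xg|^2+\nu^{-1}|F|^2$. Letting $R\to\infty$ and then $t_0\to0$, we get
$$E(t)+\nu\int_0^tD\le E(0)+\frac1\nu\int_0^t\!\!\int\frac{|F|_2^2}h\,dv\,dr.\tag{18}$$
In particular $D\in L^1(0,T)$.

**Step 4: absorption.** By (16), (17) and interpolation,
$$\int\frac{|F|_2^2}h\,dv\le C_1\big(\varepsilon^2D+M^2\sqrt{ED}\big).$$
Fix $\varepsilon$ by $C_1\varepsilon^2=\nu^2/4$. This choice does not depend on the data. Then (18) and Young's inequality give
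$$E(t)+\frac\nu2\int_0^tD\le C\delta^2+CM^4\int_0^tE.$$
Apply Gronwall's lemma and (16), and let $\delta\downarrow\|g_0\|_X$. This proves (2) with $K=Ce^{CM^4}$. In particular, **weak solutions are unique**.

If we arrange $\|f_0^{(1)}\|_X\le\varepsilon/2$, the same $f_0^{(2)}$ serves for all data within distance $\varepsilon/2$ of $f_0$. So $K$ is locally uniform.

**Step 5: continuity in $X$.** Let $f_0^n\to f_0$ in $X$ and $t_n\to t$ in $[0,T]$. Put $G_n=|f^n(t_n)-f(t_n)|_2$. By (2), $G_n\to0$ locally in measure. By (15),
$$G_n\le P_{t_n}\big(2|f_0|_2+|f_0^n-f_0|_2\big),$$
and the right side converges in $L^2(\langle v\rangle^{2\kappa}dv)$. The generalized dominated convergence theorem gives $G_n\to0$ in that space. Since $[0,T]$ is compact and $(t_n)$ was an arbitrary convergent sequence, $f^n\to f$ in $C([0,T];X)$.

**Step 6: data in $X_4$.** Let $\Lambda=1+\|f_0\|_{X_4}/\varepsilon$. Define $f_0^{(2)}=f_0$ where $|f_0(x,v)|\le\Lambda|f_0|_4(v)$, and $f_0^{(2)}=0$ elsewhere. Then
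$$|f_0^{(1)}|_2\le\Lambda^{-1}|f_0|_4,\qquad |f_0^{(2)}|_\infty\le\Lambda|f_0|_4 .$$
So (12) holds with $M=1+\Lambda\|f_0\|_{X_4}$. By (9) and the embedding $H^{1/2}\subset L^4$,
$$\|F\|_X\le\|\nabla\Psi\|_{L^4}\|f\|_{X_4}\le C\|\Psi\|_{H^{3/2}}\|f_0\|_{X_4}.$$
By (2) and (3), $\|F\|_{L^2_tX}\le CK\|f_0\|_{X_4}\|g_0\|_X$. Now (11) gives the Lipschitz bound in $X$. This proves Theorem 1(ii).

## 5. Existence, regularity and relaxation

**Existence.** We truncate the potential as in [HN]. Let $\Pi_n$ be the projection onto the frequencies $0<|k|\le n$, and let $\mathcal T_n$ be its range. For $\Phi\in C([0,T];\mathcal T_n)$, the drift $b_\Phi$ is regular. Define $\Gamma_n\Phi=\Pi_n\Phi[U_{b_\Phi}f_0]$. Applying (11) to a difference gives
$$\|(\Gamma_n\Phi-\Gamma_n\tilde\Phi)(t)\|_{L^2}^2\le C_n\|f_0\|_X^2\int_0^t\|\Phi-\tilde\Phi\|_{L^2}^2.$$
So some iterate of $\Gamma_n$ is a contraction. Let $b_n$ and $f_n$ be the drift and the solution associated with the fixed point.

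By (11), $f_n$ is bounded in $L^\infty_tX$ and $\nabla_{x,v}f_n$ is bounded in $L^2_tX$. By (3) and (4), $b_n$ is bounded in $L^\infty_tL^2_{\rm loc}$. Hence $\partial_tf_n$ is bounded in $L^\infty_tH^{-4}_{\rm loc}$.

By the Aubin–Lions lemma, a subsequence of $f_n$ converges strongly in $L^2_{\rm loc}$, and weakly-$*$ in $L^\infty_tX$, to some $f\in\mathcal E_T$. By linearity, $b_n\rightharpoonup b_{\Phi[f]}$ in $L^2_{\rm loc}$. So $b_nf_n$ converges to $b_{\Phi[f]}f$ in distributions, and $f$ is a weak solution.

**The first derivative.** Let $f_0\in X^s$ with an integer $s\ge1$. Since $b_n$ is regular, difference quotients in $x$ and (11) show that $f_n\in C_tX^s\cap L^2_tX^{s+1}$, and that Lemma 6 applies to its $x$-derivatives of order at most $s$. Put
$$y_j=\sum_{|\alpha|\le j}\|\partial_x^\alpha f_n\|_X^2.$$
Constants may now depend on $f_0$, but not on $n$. By (3) and (4),
$$\sup_v|b_n|_{H^\sigma}\le C\|f_n\|_{X^{\sigma+1/2}}.\tag{19}$$
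By (9) and the embedding $X^1\subset X_8$, we have $\|f_n\|_{X_8}\le C$.

The derivative $\partial_{x_i}f_n$ solves (8) with drift $b_n$ and flux $-f_n\partial_{x_i}b_n$. Apply (11) and integrate by parts in $x$:
$$y_1'+cy_2\le Cy_1+C\sup_v|\nabla_xb_n|_2\int|\nabla_xf_n|_4^2\,\langle v\rangle^{2\kappa}dv.$$
By (19) and interpolation, the supremum is at most $C(y_1y_2)^{1/4}$. For the integral, use the Gagliardo–Nirenberg inequality
$$\|\nabla\psi\|_{L^4}\le C\|\psi\|_{L^8}^{2/5}\|\psi\|_{H^2}^{3/5}$$
and Hölder's inequality in $v$. They bound it by $C\|f_n\|_{X_8}^{4/5}y_2^{3/5}$. Thus
$$y_1'+cy_2\le Cy_1+Cy_1^{1/4}y_2^{17/20}\le\frac c2y_2+C\big(1+y_1^{2/3}\big)y_1.$$
We already know that $\int_0^Ty_1\le C$. Gronwall's lemma therefore gives $\sup_t y_1+\int_0^Ty_2\le C$.

**Higher derivatives.** Distributing Fourier weights and using $H^{1/4}\cdot H^{3/4}\subset L^2$ gives
$$\|\phi\psi\|_{H^s}\le C\big(\|\phi\|_{H^{s+1/4}}\|\psi\|_{H^{3/4}}+\|\phi\|_{H^{1/4}}\|\psi\|_{H^{s+3/4}}\big).$$
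With (19), this yields $\|b_nf_n\|_{X^s}\le C\|f_n\|_{X^1}\|f_n\|_{X^{s+3/4}}$. Apply (11) to $\partial_x^\alpha f_n$, with zero drift and flux $-\partial_x^\alpha(b_nf_n)$. Since $y_1$ is bounded,
$$y_s'+cy_{s+1}\le Cy_s+Cy_s^{1/4}y_{s+1}^{3/4}\le\frac c2y_{s+1}+Cy_s.$$
The resulting bounds pass to the limit, so $f\in L^\infty_tX^s\cap L^2_tX^{s+1}$.

For general $f_0\in X$, we have $f(t_0)\in X^1$ for almost every $t_0$. By uniqueness we may restart the solution at such a time. Then $f(t_1)\in X^2$ for almost every $t_1>t_0$, and so on. Thus $f$ is bounded in every $X^s$ away from $t=0$. There, all $(x,v)$-derivatives of $b_{\Phi[f]}$ are bounded, because
$$b_\Phi(x,v)=\int_{SO(2)}\nabla^\perp\Phi(x+Qv)\,dQ.\tag{20}$$
Interior parabolic regularity gives smoothness in $(x,v)$. This proves (iii).

**Relaxation.** The function $P_t\bar f_0$ solves (8) with $F=0$ for every drift. Hence $f-P_t\bar f_0=U_b(f_0-\bar f_0)$, and Lemma 6(c) gives the inequality in (iv). The last assertion of (iv) follows because $P_t$ preserves integrals and, for $\beta>0$, $P_t\bar f_0$ converges in $L^1$ to the Maxwellian.

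## 6. Uniqueness without a gradient assumption

To finish Theorem 1(i), let $f\in C([0,T];X)$ be a distributional solution, and put $\Phi=\Phi[f]\in L^\infty_tH^{1/2}$. We show that $f\in\mathcal E_T$.

**A Duhamel formula for $\Phi$.** Put $\theta(t)=e^{-\beta t}$ and $\gamma(t)=\nu t+\nu\int_0^t\theta^2$. For $k\neq0$, Bessel's equation shows that
$$\zeta(t,x,v)=e^{-ik\cdot x}e^{-\gamma(t)|k|^2}\mathsf J\big(\theta(t)|k||v|\big)$$
solves $\partial_t\zeta=\nu\Delta_x\zeta+\mathcal L^*\zeta$.

Test (1) at time $r\in[0,t]$ against $\zeta(t-r)\chi_R$. The cutoff errors are bounded by $C_k|v|^{-1/2}\mathbf 1_{|v|\ge R}|f|$. Also $fb_\Phi$ is integrable, by (4). Letting $R\to\infty$ therefore gives
$$\Phi=\Phi^{\rm lin}-\mathcal K(fb_\Phi),\tag{21}$$
where
$$\mathcal KF(t)=A\operatorname{div}_x\int_0^te^{\gamma(t-r)\Delta_x}\int J_{\theta(t-r)|v|}F(r,\cdot,v)\,dv\,dr.$$
Here $\Phi^{\rm lin}=\Phi[U_0f_0]$ is the potential of the solution with zero drift. It lies in $L^2_tH^{3/2}$ by (11) and (3).

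**Bounds for $\mathcal K$.** Since $\gamma(t)\ge\nu t$, Young's convolution inequality in time gives
$$\|(\mathcal KF)_\lambda\|_{L^2_tL^2_x}\le\frac C\lambda\,\bigg\|\sup_{e^{-\beta T}\le\theta\le1}\Big\|\int J_{\theta|v|}F_\lambda\,dv\Big\|_{L^2_x}\bigg\|_{L^2_t}.$$
We sum this in two ways. The first uses (6). The second uses $|\mathsf J(z)|\le Cz^{-1/2}$ and Minkowski's inequality. The results are
$$\|\mathcal KF\|_{L^2_tH^{1/2}}^2\le C\int_0^T\!\!\int|F|_1^2\,\frac{dv}\omega\,dt,\qquad\|\mathcal KF\|_{L^2_tH^{3/2}}\le C\|F\|_{L^2_tZ^0}.\tag{22}$$
For $\phi\in X$, estimates (4) and (5) give, respectively,
$$\int|\phi\,b_\Psi|_1^2\,\frac{dv}\omega\le C\|\phi\|_X^2\|\Psi\|_{H^{1/2}}^2,\qquad\|\phi\,b_\Psi\|_{Z^0}\le C\|\phi\|_X\|\Psi\|_{H^{3/2}}.$$
Hence $\Psi\mapsto\mathcal K(\phi\,b_\Psi)$ has norm at most $C_2\|\phi\|_{L^\infty_tX}$ on both $L^2_tH^{1/2}$ and $L^2_tH^{3/2}$.

**Conclusion.** Since $f\in C([0,T];X)$, we can write $f=\phi+q$, where $C_2\|\phi\|_{L^\infty_tX}\le1/2$ and $q$ is bounded with compact support. By (4), $qb_\Phi\in L^\infty_tZ^0$. So (21) and (22) give
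$$\Phi+\mathcal K(\phi\,b_\Phi)\in L^2_tH^{3/2}.$$
The Neumann series inverting the operator on the left converges in both spaces. Therefore $\Phi\in L^2_tH^{3/2}$.

The bounds on $\mathsf J$ and $\mathsf J'$ give $|\nabla_{x,v}b_\Phi|_2\le C|v|^{-1/2}\|\Phi\|_{H^{3/2}}$, so $b_\Phi\in L^2_tH^1_{\rm loc}$. Lemma 7 now shows that $f=U_{b_\Phi}f_0\in\mathcal E_T$. This completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 2

In this section $T\le1$ and $\nu,\beta\in[0,1]$. Constants $C$ depend only on $s$ and $A$. We write $U_\Phi$ for $U_{b_\Phi}$.

**Lemma 8.** *Let $f_0\in Y$, and let $\Phi,\tilde\Phi$ have norm at most $R$ in $L^\infty(0,T;H^{s+1/2})$. Equation (8) with drift $b_\Phi$, $F=0$ and datum $f_0$ has a unique solution $U_\Phi f_0\in L^\infty_tZ^0$. It lies in $C_tZ^0$, and*
$$\|U_\Phi f_0(t)\|_{Z^0}\le C\|f_0\|_{Z^0},\qquad\|U_\Phi f_0(t)\|_Y\le Ce^{CRt}\|f_0\|_Y,\tag{23}$$
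$$\|(U_\Phi f_0-U_{\tilde\Phi}f_0)(t)\|_{Z^0}\le Ce^{CRt}\|f_0\|_Y\int_0^t\|\Phi-\tilde\Phi\|_{H^{1/2}}\,dr.\tag{24}$$

*Proof.* Since $s+1/2>3$, formula (20) gives $\|b_\Phi\|_{W^{1,\infty}_{x,v}}\le CR$. Uniqueness follows from Lemma 7.

Suppose first that $\Phi,\tilde\Phi$ are smooth and $f_0\in C_c^\infty$. Write $b=b_\Phi$ and $f=U_\Phi f_0$. If $g$ solves the linear equation with a source $S$, then Duhamel's formula, (9) and Lemma 4 give, for $a\in\{1/2,1\}$,
$$\int|g(t)|_p\frac{dv}{|v|^a}\le C\int|g(0)|_p\frac{dv}{|v|^a}+C\int_0^t\!\!\int|S|_p\frac{dv}{|v|^a}\,dr.\tag{25}$$
Taking $g=f$ gives the first bound in (23).

For $g=\nabla_xf$, the source satisfies $|S|_\infty\le CR|\nabla_xf|_\infty$. We use (25) with $(p,a)=(\infty,1)$.

For $g=\langle D_x\rangle^sf$, the source is $-[\langle D_x\rangle^s,b]\cdot\nabla_xf$. The Kato–Ponce inequality [KP] and (4) give
$$|S|_2\le C\big(|\nabla_xb|_\infty|f|_{H^s}+|b|_{H^s}|\nabla_xf|_\infty\big)\le CR\big(|f|_{H^s}+|v|^{-1/2}|\nabla_xf|_\infty\big).$$
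We use (25) with $(p,a)=(2,1/2)$. The two factors $|v|^{-1/2}$ combine into the weight $|v|^{-1}$ in the definition of $Y$.

Adding the two estimates gives
$$\|f(t)\|_Y\le C\|f_0\|_Y+CR\int_0^t\|f\|_Y,$$
and (23) follows.

The difference $U_{\tilde\Phi}f_0-f$ solves the equation with drift $b_{\tilde\Phi}$ and source $S=b_{\Phi-\tilde\Phi}\cdot\nabla_xf$. By (4),
$$|S|_2\le C|v|^{-1/2}\|\Phi-\tilde\Phi\|_{H^{1/2}}|\nabla_xf|_\infty .$$
So (25) with $(p,a)=(2,1/2)$ gives (24).

In general, mollify the potentials in $(t,x)$. They stay bounded by $R$ and converge in $L^1_tH^{1/2}$. Cut off and mollify $f_0$ to obtain data that converge in $Z^0$ and have $Y$ norm at most $C\|f_0\|_Y$. The latter bound follows from the maximal function estimate in Lemma 4.

By (23) and (24), the corresponding solutions form a Cauchy sequence in $C_tZ^0$. The limit solves the equation. It satisfies the same bounds, since by Fatou's lemma the $Y$ norm is lower semicontinuous under convergence in $Z^0$. ∎

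**Proof of (i).** Let $\mathcal B$ be the set of mean-zero $\Phi\in C([0,T_*];H^{1/2})$ with $\sup_t\|\Phi\|_{H^{s+1/2}}\le R$. It is complete for the metric of $C_tH^{1/2}$. Put $\Gamma\Phi=\Phi[U_\Phi f_0]$. By (3) and Lemma 8,
$$\sup_t\|\Gamma\Phi\|_{H^{s+1/2}}\le C_3e^{C_3RT_*}\|f_0\|_Y,$$
$$\|\Gamma\Phi-\Gamma\tilde\Phi\|_{C_tH^{1/2}}\le C_3T_*e^{C_3RT_*}\|f_0\|_Y\,\|\Phi-\tilde\Phi\|_{C_tH^{1/2}}.$$
Take $R=2C_3(1+\|f_0\|_Y)$ and $c$ small. Then $\Gamma$ is a contraction of $\mathcal B$, and its fixed point gives a solution. This solution is bounded in $Y$, uniformly in $\nu,\beta$, and continuous in $Z^0$. By interpolation it is continuous in $Z^{s'}$ for $s'<s$.

By Lemma 8, any solution $f$ bounded in $Y$ equals $U_{\Phi[f]}f_0$. For two such solutions, (3), (23) and (24) give
$$\|(f-\tilde f)(t)\|_{Z^0}\le C\|f_0-\tilde f_0\|_{Z^0}+C'\int_0^t\|f-\tilde f\|_{Z^0},$$
where $C'$ depends on the solutions only through their $Y$ bounds. Gronwall's lemma gives uniqueness and Lipschitz dependence.

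**Proof of (ii).** Let $\Phi^0=\Phi[f^{0,0}]$, and display the collision parameters as superscripts on $U$. By (3), (24) and Gronwall's lemma,
$$\sup_t\|f^{\nu,\beta}-f^{0,0}\|_{Z^0}\le C\sup_t\big\|U^{\nu,\beta}_{\Phi^0}f_0-U^{0,0}_{\Phi^0}f_0\big\|_{Z^0}.\tag{26}$$
On the right side, replace $(\Phi^0,f_0)$ by the smooth approximations $(\Phi_n,f_{0,n})$ from Lemma 8. By (23) and (24), the error tends to zero as $n\to\infty$, uniformly in $\nu,\beta$.

The function $g_n=U^{0,0}_{\Phi_n}f_{0,n}$ is smooth and compactly supported. So (25) gives
$$\sup_t\big\|U^{\nu,\beta}_{\Phi_n}f_{0,n}-g_n\big\|_{Z^0}\le C\int_0^{T_*}\|(\nu\Delta_x+\mathcal L)g_n\|_{Z^0}\,dt\le C_n(\nu+\beta).$$
Hence the right side of (26) tends to zero with $(\nu,\beta)$. Interpolation with the uniform $Z^s$ bound gives convergence in $Z^{s'}$.

Finally, let $s>7/2$ and $f_0\in C^2_c\cap Y$. By (20), the drifts $b_{\Phi_n}$ are uniformly bounded in $C^2_{x,v}$. So the $g_n$ are uniformly bounded in $C^2_{x,v}$, with a common compact support. Thus $C_n$ is bounded in $n$, which gives the rate $O(\nu+\beta)$. ∎
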